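# Short proofs of the Conti–Lechner theorems on unitary R-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Lechner proved that the left and right partial traces of a unitary solution of the Yang–Baxter equation are equal, normal, and determined up to unitary equivalence by its braid group character. They deduced this from a commuting square theorem for subfactors. We prove it by linear algebra: trace out two legs of the Yang–Baxter equation and compare Hilbert–Schmidt norms. The same device gives a short proof of the commuting square theorem itself. We also give a short proof of their ergodicity criterion, and deduce that the partial trace is always invertible.

## 1. Introduction

### Notation

Let $N=M_d\otimes M_d\otimes\cdots$ be the infinite tensor product von Neumann algebra with normalized trace $\tau$. Put $\langle x,y\rangle=\tau(x^*y)$, with norm $\|\cdot\|_2$. Let $F_n=M_d^{\otimes n}$ be the algebra of the first $n$ legs, with $F_0=\mathbb C$. Let $E_n:N\to F_n$ be the trace-preserving conditional expectation.

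Let $\varphi(x)=1\otimes x$ be the shift. Its Hilbert space adjoint $\ell$ is the normalized trace over the first leg: $\ell(x_1\otimes y)=\tau(x_1)y$.

An *R-matrix* is a unitary $R\in F_2$ such that the elements $R_k=\varphi^{k-1}(R)$ satisfy
$$R_1R_2R_1=R_2R_1R_2 .$$
The $R_k$ then represent the infinite braid group. Composing this representation with $\tau$ gives the *character* of $R$. Let $L\subset N$ be the von Neumann algebra generated by the $R_k$, and put $L_n=\varphi^n(L)'\cap L$.

Put $U_0=1$ and $U_n=R_1\cdots R_n=R\,\varphi(U_{n-1})$. The *Yang–Baxter endomorphism* is defined by
$$\lambda(x)=U_nxU_n^*\qquad(x\in F_n).$$
This is consistent because $R_k$ commutes with $F_n$ for $k>n$. Since $\lambda$ preserves $\tau$, it extends to a normal endomorphism of $N$, and $U_nxU_n^*\to\lambda(x)$ in $\|\cdot\|_2$ for every $x\in N$. Its trace-preserving left inverse $\phi_R:N\to N$ is its Hilbert space adjoint:
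$$\langle y,\phi_R(x)\rangle=\langle\lambda(y),x\rangle .$$
In [CL], the map $\ell$ is written $\phi_F$, where $F$ is the flip.

### The theorems

The following three theorems are due to Conti and Lechner. Numbers refer to the September 2019 version of [CL]. Theorem A is the result singled out in their abstract, and Theorem B is the structural theorem from which they derive it.

**Theorem A** (partial traces; [CL, Thm. 5.10]). *Let $R$ be an R-matrix and $a=(\tau\otimes\mathrm{id})(R)\in M_d$.*

1. *$a=(\mathrm{id}\otimes\tau)(R)$, $a$ is normal, and $\|a\|\le1$.*
2. *$\tau(R_1\cdots R_n)=\tau(a^n)$ for all $n\ge0$.*
3. *R-matrices of dimension $d$ with the same character have unitarily equivalent partial traces.*

**Theorem B** (commuting squares; [CL, Thm. 3.8]). *We have $\phi_R=\ell$ on $L$. For every $n\ge0$,*
$$
\begin{matrix}F_n&\subset&N\\ \cup&&\cup\\ L_n&\subset&L\end{matrix}
\qquad\text{and}\qquad
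\begin{matrix}\varphi^n(N)&\subset&N\\ \cup&&\cup\\ \varphi^n(L)&\subset&L\end{matrix}
$$
*are commuting squares. That is, the trace-preserving expectation onto the upper left corner maps $L$ onto the lower left corner.*

Theorem B covers two further details in the wording of [CL, Thm. 5.10]. First, it gives $\phi_R(R)=a$. Second, [CL] defines equivalence of R-matrices $R,S$ by an isomorphism of their algebras $L$ sending each $R_k$ to $S_k$. The case $n=0$ of Theorem B says that $L$ is a factor. Such an isomorphism therefore preserves the trace, and part 3 applies.

**Theorem C** (ergodicity; [CL, Thm. 7.5]). *Let $H$ be the trace-preserving expectation onto the fixed point algebra $N^\lambda$. The following are equivalent.*

- (a) *$E_1(RxR^*)=\tau(x)$ for all $x\in F_1$.*
- (b) *$E_n(R_nxR_n^*)=E_{n-1}(x)$ for all $n\geq1$ and $x\in F_n$.*
- (c) *$H(x)=\tau(x)$ for all $x\in F_1$.*
- (d) *$R$ is ergodic, that is, $N^\lambda=\mathbb C$.*

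*If $R$ is ergodic, so are all its cabling powers.*

Cabling powers are recalled in Section 4.

### Previous proofs

For $R^2=1$, Theorem A goes back to Lechner, Pennig and Wood [LPW], who used subfactor methods. For general $R$, the only proofs I know of are those in [CL]. Recent work [Le, Ga] quotes the results from there.

In [CL], Theorem A rests on Theorem B, which is proved in three stages.

- The algebra $L_n$ is identified using the results of Longo [Lo] and Conti–Pinzari [CP] on intertwiners in the type III factor generated by the Cuntz algebra [CL, Props. 3.1, 3.5].
- The left square is obtained from fixed point algebras of partial shifts, in the spirit of Gohm and Köstler [GK].
- The right square is reduced to the left square for $FRF$. This uses an isomorphism between the two braid factors and a recursion for intertwiners built from Garside's fundamental braids [CL, Prop. 5.2, Lemmas 5.4, 5.5].

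The hard direction of Theorem C is proved there by showing that all cabling powers inherit (a), and then computing their ergodic means. A special case is attributed there to Wassermann.

### What is new

- Theorem A is proved directly with finite matrices, independently of Theorem B (Section 2).
- Theorem B is derived from the elementary identity $\ell^2\lambda=\ell\lambda\ell$ (Section 3). None of the machinery in the three stages above is needed.
- The hard direction of Theorem C becomes one application of Cauchy–Schwarz, with no cabling and no ergodic means (Section 4).
- As a by-product, $a$ is invertible with $\|a^{-1}\|\le d$, and $R$ is ergodic exactly when $da$ is unitary (Section 5). Invertibility was left open in [CL, Remark 5.11].

No result of [CL] is assumed. The elementary observations that I share with that paper are proved again and credited where they occur.

### Rules for the partial trace

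Besides $\tau\ell=\tau$, we use the standard rules
$$
\ell\big(\varphi(x)\,z\,\varphi(y)\big)=x\,\ell(z)\,y,
\qquad
\ell^k(wz)=\ell^k(zw)\quad(w\in F_k).
\tag{1}
$$
Since $\varphi\ell$ is an orthogonal projection, we also have
$$
\|\ell(z)\|_2=\|z\|_2\quad\Longrightarrow\quad z=1\otimes\ell(z).
\tag{2}
$$
The mirror images of these rules hold for the trace over the last leg of a finite tensor product.

## 2. Proof of Theorem A

Put $a=\ell(R)$ and $b=(\mathrm{id}\otimes\tau)(R)$. The normalized partial trace is contractive, so $\|a\|\le1$.

**Step 1: the partial trace slides through $R$ and $R^*$.** For $Q=R$ and for $Q=R^*$, the Yang–Baxter equation gives
$$R_2=Q_1Q_2\,R_1\,Q_2^*Q_1^* .$$
Trace out the first two legs. By (1), the conjugation by $Q_1$ disappears, and we get
$$a=\ell\big(Q(a\otimes1)Q^*\big).$$
But $Q(a\otimes1)Q^*$ has the same $2$-norm as $a$. By (2), it equals $1\otimes a$. Hence
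$$
R(y\otimes1)R^*=1\otimes y=R^*(y\otimes1)R
\tag{3}
$$
for $y=a$, and therefore for every $y$ in the unital $*$-algebra generated by $a$.

**Step 2: $a=b$.** In the same way, trace out the last two legs of $R_1=R_2^*R_1^*\,R_2\,R_1R_2$. This gives $b=(\mathrm{id}\otimes\tau)(R^*(1\otimes b)R)$, and so $R^*(1\otimes b)R=b\otimes1$. Thus the first equation in (3) holds for $b$, and hence for $c=(a-b)^*$. Therefore
$$\tau(ca)=\tau\big((1\otimes c)R\big)=\tau\big(R(c\otimes1)\big)=\tau(cb).$$
This says $\|a-b\|_2^2=0$.

**Step 3: $a$ is normal.** For $y$ in the unital $*$-algebra generated by $a$, equations (1) and (3) give
$$
ya=\ell\big((1\otimes y)R\big)=\ell\big(R(y\otimes1)\big)=\ell\big((y\otimes1)R\big)=\ell\big(R(1\otimes y)\big)=ay .
\tag{4}
$$
Take $y=a^*$.

**Step 4: the moments of $a$.** We finish much as in [CL]. By (4), $\ell(a^mR)=a^{m+1}$ for $m\geq0$. So for $n\ge1$,
$$\tau(a^mU_n)=\tau\big(\ell(a^mR\,\varphi(U_{n-1}))\big)=\tau(a^{m+1}U_{n-1}).$$
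Iterating gives $\tau(U_n)=\tau(a^n)$. The character and $d$ thus determine the eigenvalues of $a$ with their multiplicities. These determine a normal matrix up to unitary equivalence. ∎

## 3. Proof of Theorem B

Let $K=\{x\in N:\lambda(x)=\varphi(x)\}$. This is a von Neumann subalgebra of $N$. We need three facts. The first two are also in [CL, §2]. The third generalizes Step 1.

**(i) $L\subset K$.** The braid relations give $U_{k+1}R_k=R_{k+1}U_{k+1}$. Hence $\lambda(R_k)=R_{k+1}=\varphi(R_k)$.

**(ii) $\phi_R(L)\subset L$.** Let $x\in L$, and let $y\in N$ be orthogonal to $L$. Since $U_n\in L$,
$$\langle y,\phi_R(x)\rangle=\langle\lambda(y),x\rangle=\lim_n\langle y,U_n^*xU_n\rangle=0 .$$

**(iii) $\ell(K)\subset K$.** For $x\in F_n$ with $n\geq1$, the rules (1) give
$$
\ell^2\lambda(x)=\ell^2\big(\varphi(U_{n-1})\,x\,\varphi(U_{n-1})^*\big)=\ell\big(U_{n-1}\,\ell(x)\,U_{n-1}^*\big)=\ell\lambda\ell(x).
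$$
By $\|\cdot\|_2$-continuity, $\ell^2\lambda=\ell\lambda\ell$ on $N$. Now let $x\in K$ and $y=\ell(x)$. Then $\ell\lambda(y)=\ell^2\varphi(x)=y$. Since $\|\lambda(y)\|_2=\|y\|_2$, rule (2) gives $\lambda(y)=\varphi(y)$.

**The right square.** Let $x\in L$. By (i)–(iii), the element $c=\ell(x)-\phi_R(x)$ lies in $K$. Therefore
$$\|c\|_2^2=\langle c,\ell(x)-\phi_R(x)\rangle=\langle\varphi(c)-\lambda(c),x\rangle=0 .$$
So $\ell=\phi_R$ on $L$, and $\ell(L)\subset L$ by (ii). The expectation onto $\varphi^n(N)$ is $\varphi^n\ell^n$. It maps $L$ into $\varphi^n(L)$ and fixes $\varphi^n(L)$, as required.

**The left square.** Let $x\in L\cap F_{n+1}$ and $z=U_nxU_n^*\in L\cap F_{n+1}$. Then $\phi_R(z)=\ell(z)\in L\cap F_n$. For $y\in F_n$,
$$\langle y,\phi_R(z)\rangle=\langle U_nyU_n^*,U_nxU_n^*\rangle=\langle y,x\rangle .$$
Hence $E_n(x)=\phi_R(z)\in L\cap F_n$. By iteration, $E_n$ maps $\bigcup_m(L\cap F_m)$ into the finite-dimensional space $L\cap F_n$. This union is $\|\cdot\|_2$-dense in $L$, so $E_n(L)=L\cap F_n$.

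It remains to show that $L\cap F_n=L_n$. The inclusion $\subset$ is clear. Conversely, any $x\in L_n$ commutes with $R_k$ for $k>n$, so $\varphi(x)=\lambda(x)=U_nxU_n^*$. Applying $E_{m+1}$ for $m\ge n$ gives
$$\varphi(E_m(x))=U_n\,E_{m+1}(x)\,U_n^* .$$
Thus $\|E_m(x)\|_2$ is constant for $m\geq n$. Its limit is $\|x\|_2$, so $x=E_n(x)\in F_n$. ∎

## 4. Proof of Theorem C

We first recall two observations from [CL, §§2, 7]. Since $\lambda=\varphi$ on $L$, induction on $k$ gives
$$
\lambda^k(x)=\mathrm{Ad}\big(\varphi^{k-1}(U_m)\cdots\varphi(U_m)\,U_m\big)(x)\qquad(x\in F_m).
\tag{5}
$$
Since $\lambda(x)\in F_{m+1}$, we also have $\lambda^2(x)=\mathrm{Ad}(R\,\varphi(U_m)U_m)(x)$. Comparison with (5) shows that $R$ commutes with $\lambda^2(N)$. Hence $R_j=\lambda^{j-1}(R)$ commutes with $\lambda^{j+1}(N)$.

A fixed point of $\lambda^k$ lies in the range of every power of $\lambda$, so it commutes with all the $R_j$. Conversely, an element commuting with all the $R_j$ is fixed by $\lambda=\lim\mathrm{Ad}\,U_n$. Thus
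$$
N^{\lambda^k}=L'\cap N\qquad(k\ge1).
\tag{6}
$$

**(a)⇒(b).** Tensor (a) on the left with the identity map of $F_{n-1}$.

**(b)⇒(d).** This is the new step. Let $x\in N^\lambda$ and $\delta_n=E_n(x)-E_{n-1}(x)$ for $n\geq1$. By (b), the element $z=R_n\delta_nR_n^*\in F_{n+1}$ satisfies $E_n(z)=0$. Since $x$ commutes with $R_n$,
$$
\|\delta_n\|_2^2=\langle\delta_n,x\rangle=\langle z,x\rangle=\langle z,\delta_{n+1}\rangle\le\|\delta_n\|_2\,\|\delta_{n+1}\|_2 .
$$
So the sequence $\|\delta_n\|_2$ is nondecreasing. It is square-summable by Bessel's inequality, hence zero. Therefore $x=\tau(x)1$.

**(d)⇒(c)** is immediate.

**(c)⇒(a).** We argue as in [CL]. For $x\in F_1$, equation (5) reads $\lambda^k(x)=\mathrm{Ad}(R_k\cdots R_1)(x)$. The unitaries $R_2,R_3,\dots$ commute with $F_1$, so $E_1\lambda^k(x)=E_1(RxR^*)$ for all $k\geq1$. By von Neumann's mean ergodic theorem, the Cesàro means of $\lambda^k(x)$ converge to $H(x)$ in $\|\cdot\|_2$. So for every R-matrix,
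$$
E_1H(x)=E_1(RxR^*)\qquad(x\in F_1).
\tag{7}
$$
Under (c), the left side is $\tau(x)$.

**Cabling powers** (compare [CL, §4.2]). Put $W=R_n\cdots R_1$. The $n$-th cabling power is the R-matrix
$$R^{(n)}=W\varphi(W)\cdots\varphi^{n-1}(W)\in M_{d^n}\otimes M_{d^n},$$
where the legs are grouped in blocks of $n$. With this grouping the shift is $\varphi^n$, and the analogue of $U_m$ is
$$
W\varphi(W)\cdots\varphi^{mn-1}(W)=\varphi^{n-1}(U_{mn})\cdots\varphi(U_{mn})\,U_{mn}.
$$
To check this equality, form the array $(R_{i+j-1})$ with rows $i=n,\dots,1$ and columns $j=1,\dots,mn$. The two sides are its products by columns and by rows. Two entries that change order have subscripts differing by at least $2$, so they commute.

By (5), the endomorphism of $R^{(n)}$ is therefore $\lambda^n$. By (6), it has the same fixed points as $\lambda$. ∎

**Remark.** For $d\ge2$, ergodicity can also be phrased on the type III factor $\mathcal M\supset N$ generated by the Cuntz algebra in its KMS state $\omega$. For completeness, here is the argument of [CL, Prop. 7.3] that the two notions agree.

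Suppose $N^\lambda=\mathbb C$. The extension of $\lambda$ to $\mathcal M$ commutes with the gauge action, whose fixed point algebra is $N$. So the degree $k$ Fourier component $v$ of a fixed point is again fixed. Then $v^*v$ and $vv^*$ lie in $N^\lambda$, and both equal $\|v\|^2$. The KMS condition $\omega(vv^*)=d^{-k}\omega(v^*v)$ forces $v=0$ for $k\ne0$. Hence $\mathcal M^\lambda=\mathbb C$. The converse is trivial.

## 5. A by-product: the partial trace is invertible

**Corollary D.** *Let $A=da=(\mathrm{Tr}\otimes\mathrm{id})(R)$ be the unnormalized partial trace of an R-matrix. Every eigenvalue of $A$ has modulus at least $1$. Moreover, $R$ is ergodic if and only if $A$ is unitary.*

That ergodicity implies $\tau(AA^*)=1$ is [CL, Prop. 7.12]. The additional ingredient here is positivity.

*Proof.* Consider the operator $\Phi(x)=E_1(RxR^*)$ on the Hilbert space $F_1$. By (7), it is a compression of the orthogonal projection $H$, so it is positive semidefinite. It fixes $1$. Hence its trace is at least $1$, with equality exactly when $\Phi$ is the projection onto $\mathbb C1$. That is condition (a) of Theorem C.

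Compute this trace in the orthonormal basis $\sqrt d\,e_{ij}$ of scaled matrix units. Since $\sum_{i,j}e_{ji}Re_{ij}=\varphi(A)$,
$$
\mathrm{Tr}\,\Phi=d\sum_{i,j}\tau(e_{ji}Re_{ij}R^*)=d\,\tau\big(\varphi(A)R^*\big)=\tau(AA^*).
$$
So, for every R-matrix in every dimension,
$$
\tau(AA^*)\ge1,\quad\text{with equality if and only if $R$ is ergodic.}
\tag{8}
$$

Let $\mu$ be an eigenvalue of the normal matrix $A$, with spectral projection $p$. By (3), conjugation by $R$ exchanges $p\otimes1$ and $1\otimes p$. So $R$ commutes with $p\otimes p$ and restricts to an R-matrix with base space $p\mathbb C^d$. By (1) and (4), the unnormalized partial trace of this restriction is
$$d\,\ell\big((p\otimes p)R\big)=pAp=\mu p .$$
Applying (8) to the restriction gives $|\mu|\ge1$. Consequently, equality holds in (8) for $R$ exactly when all eigenvalues of $A$ have modulus $1$. ∎

The flip has $A=1$, so the bound is sharp. By Theorem A, it also follows that ergodicity depends only on the dimension and the character of $R$.

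## References

- [CL] R. Conti and G. Lechner, *Yang–Baxter endomorphisms*, J. London Math. Soc. 103 (2021); arXiv:1909.04127.
- [CP] R. Conti and C. Pinzari, *Remarks on the index of endomorphisms of Cuntz algebras*, J. Funct. Anal. 142 (1996).
- [Ga] C. Galindo, *Localization of weakly integral objects in braided fusion categories*, arXiv:2611.27972.
- [GK] R. Gohm and C. Köstler, *Noncommutative independence from the braid group $B_\infty$*, Comm. Math. Phys. 289 (2009); arXiv:0806.3691.
- [Le] G. Lechner, *The classification problem for unitary R-matrices with two eigenvalues*, arXiv:2603.20158.
- [Lo] R. Longo, *A duality for Hopf algebras and for subfactors. I*, Comm. Math. Phys. 159 (1994).
- [LPW] G. Lechner, U. Pennig and S. Wood, *Yang–Baxter representations of the infinite symmetric group*, Adv. Math. 355 (2019); arXiv:1707.00196.
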